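\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Barycentric Cuts at Generic Points\\ and a Short Proof of the Five-Cut Theorem}}
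\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Jiao and Zhu. The first lists the possible finite numbers of barycentric hyperplanes through the Tukey median of a convex body; we obtain all of them from one explicit family of functions. The second provides a point on five barycentric hyperplanes in each dimension $n\ge3$; we deduce it from Sard's lemma and the Morse inequalities, without degree theory. The same argument gives $2k-1$ cuts from $k$ strict local minima of the halfspace volume.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $K\subset\R^n$ be a \emph{convex body}, that is, a compact convex set with interior points. A hyperplane $H$ is \emph{barycentric at} $p\in\inte K$ if $p$ is the centroid of $K\cap H$. The set of these unoriented hyperplanes is denoted by $\mathcal B_K(p)$. A body is \emph{smooth and positively curved} if its boundary is a $C^\infty$ hypersurface with positive principal curvatures.

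The subject begins with a question of Gr\"unbaum \cite{Gru61}, which we state as a conjecture.

\begin{conjecture}[Gr\"unbaum]\label{conj}
Each convex body $K\subset\R^n$ has an interior point $p$ with $\#\mathcal B_K(p)\ge n+1$.
\end{conjecture}

For $n\ge3$ the centroid of $K$ may lie on only one barycentric hyperplane \cite{MTY,WXY}. Another candidate for $p$ comes from the \emph{halfspace volume}
\[
 V_p(u):=\vol\bigl(K\cap\{x:\ip{x-p}{u}\ge0\}\bigr),\qquad u\in\Sph^{n-1}.
\]
The \emph{depth} of $p$ is $\min V_p/\vol(K)$. It is maximized at exactly one point $p_K\in\inte K$, the \emph{Tukey median}; see \cite[Introduction]{PTW}. Following \cite{JZ}, put
\[
 \nu(K):=\#\mathcal B_K(p_K),\qquad
 \nu(n):=\min_K\nu(K),\qquad
 \Sigma_n^{\mathrm{fin}}:=\{\nu(K):\nu(K)<\infty\},
\]
where $K$ ranges over the convex bodies in $\R^n$. Table~\ref{tab} lists the work closest to ours.

\begin{table}[htbp]
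\centering
\caption{Earlier work on Conjecture~\ref{conj} and the Tukey median.}
\label{tab}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
Year & Result & Reference\\
\midrule
1963 & An argument for $\nu(n)\ge n+1$, later found to be incorrect. & \cite{Gru63,PTW}\\
2011, 2016 & Some point lies on $n/2+1$ cuts when $n+2$ is a power of two. & \cite{Kar11,BK16}\\
2022 & $\nu(2)\ge3$, and $\nu(n)\ge4$ for $n\ge3$. & \cite{PTW}\\
2026 & Theorems~\ref{main:spectrum} and~\ref{main:five} below. & \cite{JZ}\\
\bottomrule
\end{tabularx}
\end{table}

\medskip
\noindent\textbf{Main results.}
We reprove both main theorems of Jiao and Zhu \cite[Theorems~1 and~2]{JZ}.

\begin{maintheorem}[Jiao--Zhu]\label{main:spectrum}
We have $\nu(2)=3$ and $\Sigma_2^{\mathrm{fin}}=\{3,4,5,\ldots\}$. If $n\ge3$, then $\nu(n)=4$ and $\Sigma_n^{\mathrm{fin}}=\{4,5,6,\ldots\}$. Each of these values is attained by smooth, positively curved bodies arbitrarily $C^\infty$-close to the unit ball.
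\end{maintheorem}

In \cite{JZ} the smallest value comes from a polynomial model, and the others from inserting birth--death singularities by Cerf's construction. We use the same passage from functions to bodies, but treat all values at once with an explicit function whose variables separate. No insertion is needed.

\begin{maintheorem}[Jiao--Zhu]\label{main:five}
If $n\ge3$, each convex body $K\subset\R^n$ has an interior point $p$ with $\#\mathcal B_K(p)\ge5$.
\end{maintheorem}

The proof in \cite{JZ} starts from the four-cut theorem of \cite{PTW}. It computes the global mod-$2$ degree of the section-centroid map and its local degree at three depth-realizing cuts, and then splits the fourth cut by invariance of domain. We retain only the idea of moving the median slightly while keeping three minima. At almost every point the halfspace volume has nondegenerate critical points, and three minima then force two saddles. This proves a more general statement.

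\begin{maintheorem}\label{main:general}
Let $n\ge3$ and $q\in\inte K$, and suppose that $V_q$ has $k$ strict local minimizers. Then $\#\mathcal B_K(p)\ge2k-1$ for almost every $p$ in a neighborhood of $q$.
\end{maintheorem}

Pat\'akov\'a, Tancer and Wagner already remarked that the Morse inequalities would give more critical points if the halfspace volume were a Morse function \cite[Introduction]{PTW}. Moving a base point to obtain a Morse function is classical \cite[\S6]{Mil63}, and critical point theory has long been applied to the related problem of concurrent normals \cite{Hei85,Par12}. For generic nondegeneracy without smoothness in another setting, see \cite{DL11}. Our observation is that this approach applies to every convex body, because the centroid of a section is a locally Lipschitz function of the hyperplane.

The outside tools we use are Sard's lemma for Lipschitz maps, the Morse inequalities, and two basic facts on spherical harmonics. Each is stated where it is needed. The auxiliary results that we share with \cite{PTW,JZ}, including the four-cut bound, are proved in full.

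\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:volume} collects known properties of the halfspace volume. Section~\ref{sec:median} proves Theorem~\ref{main:spectrum}. Section~\ref{sec:five} proves Theorems~\ref{main:five} and~\ref{main:general}, and can be read directly after Section~\ref{sec:basic}.

\section{Halfspace volumes and their realization}\label{sec:volume}

Barycentric hyperplanes are the critical points of $V_p$, taken in antipodal pairs. Note that $V_p(u)$ is continuous in $(p,u)$, and that
\begin{equation}\label{eq:odd}
 V_p(u)+V_p(-u)=\vol(K).
\end{equation}

\subsection{Section centroids and minimizing directions}\label{sec:basic}

Let $\Omega\subset\Sph^{n-1}\times\R$ be the open set of pairs $(u,t)$ for which $H(u,t):=\{x:\ip xu=t\}$ meets $\inte K$. For $(u,t)\in\Omega$, let $A(u,t)>0$ be the $(n-1)$-volume of $K\cap H(u,t)$, and let $\Gamma(u,t)\in\R^n$ be its centroid. This is the section-centroid map of \cite{Kar11,BK16,JZ}, defined here on oriented hyperplanes.

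\begin{proposition}[{cf.\ \cite[Proposition~1.11]{PTW}, \cite[Lemma~8]{HJV}}]\label{prop:gradient}
The maps $A$ and $\Gamma$ are locally Lipschitz. For $p\in\inte K$, the function $V_p$ is $C^1$, with
\begin{equation}\label{eq:gradient}
 \nabla V_p(u)=A(u,\ip pu)\,\bigl(\Gamma(u,\ip pu)-p\bigr).
\end{equation}
In particular, $\#\mathcal B_K(p)$ is the number of antipodal pairs of critical points of $V_p$.
\end{proposition}

\begin{proof}
For $o\in\inte K$ and $v\in\Sph^{n-1}$, let $\rho(o,v):=\max\{\lambda:o+\lambda v\in K\}$. In terms of the support function $h_K$,
\[
 \frac1{\rho(o,v)}=\max_{w\in\Sph^{n-1}}\frac{\ip vw}{h_K(w)-\ip ow}.
\]
When $o$ stays in a compact subset of $\inte K$, the denominators are bounded away from zero, so this is a maximum of uniformly Lipschitz functions of $(o,v)$. As $\rho\le\operatorname{diam}K$, the function $\rho$ is locally Lipschitz too.

For $(u,t)$ near $(u_0,t_0)\in\Omega$, choose a point $o\in H(u,t)\cap\inte K$ and a rotation $R$ with $Ru_0=u$, both depending smoothly on $(u,t)$. Polar coordinates about $o$ give
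\[
 A=\frac1{n-1}\int\rho(o,Rv)^{n-1}\dd v,\qquad
 \Gamma=o+\frac1{nA}\int\rho(o,Rv)^n\,Rv\dd v,
\]
with integrals over the unit sphere of $u_0^\perp$. Thus $A$ and $\Gamma$ are locally Lipschitz.

To prove \eqref{eq:gradient}, assume $p=0$. Fix a unit vector $w\perp u$, and put $u_\beta:=u\cos\beta+w\sin\beta$. In cylindrical coordinates,
\[
 V_0(u_\alpha)=\int_{\alpha-\pi/2}^{\alpha+\pi/2}M(\beta)\dd\beta,
 \qquad
 M(\beta):=\int_{\{u,w\}^\perp}\int_0^\infty\mathbf 1_K(x+ru_\beta)\,r\dd r\dd x.
\]
The function $M$ is continuous because $\rho$ is. The derivative at $\alpha=0$ is therefore
\[
 M(\pi/2)-M(-\pi/2)=\int_{K\cap u^\perp}\ip xw\dd x=A(u,0)\ip{\Gamma(u,0)}{w}.
\]
This is linear in $w$ and continuous in $u$, which proves the claim.
\end{proof}

Call a subset of $\Sph^{n-1}$ \emph{balanced} if it meets every closed hemisphere. The next criterion is the ray basis theorem and its converse \cite{DG92,RR99}; for the second assertion, compare \cite[Corollary~1.9]{PTW}.

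\begin{lemma}\label{lem:median}
An interior point $p$ equals $p_K$ if and only if the set of global minimizers of $V_p$ is balanced. If $\nu(K)<\infty$, then $V_{p_K}$ has at least three global minimizers; all are strict local minimizers, and no two are antipodal.
\end{lemma}

\begin{proof}
Suppose that the minimizers are balanced. Given $q\neq p$, one of them satisfies $\ip{q-p}{u}\ge0$. Then $V_q(u)\le V_p(u)=\min V_p$, so $q$ is no deeper than $p$.

Suppose instead that the hemisphere $\{u:\ip wu\ge0\}$ contains no minimizer, and let $q=p+tw$ with $t>0$ small. On this hemisphere, $V_q>\min V_p$ by compactness. Off it, $V_q(u)>V_p(u)$, since the halfspace gains a slab that meets $\inte K$. Hence $q$ is deeper than $p$.

If $\nu(K)<\infty$, then $V_{p_K}$ has finitely many critical points. So it is not constant, and its minimizers are strict. By \eqref{eq:odd} their antipodes are maximizers, and hence are not minimizers. One point, or two non-antipodal points, lie in an open hemisphere and do not form a balanced set.
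\end{proof}

\subsection{Prescribing the halfspace volume near the ball}

The following statement is from \cite[Proposition~2.5]{JZ}, which refines the method of \cite{WXY}. It rests on the invertibility of the hemispherical transform, due to Funk and Rubin \cite{Rub99}, and we include a direct proof of that fact. From now on, points of $\R^n$ are also written as $(y,z)\in\R^{n-2}\times\C$.

\begin{proposition}\label{prop:realize}
Let $F\in C^\infty(\Sph^{n-1})$ be odd. For small $\eps>0$ there is a smooth, positively curved body $K_\eps$, with $0\in\inte K_\eps$, for which $V_0-\eps F$ is constant. Its radial function tends to $1$ in $C^\infty$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Let $Tg(u):=\int_{\ip vu\ge0}g(v)\dd\sigma(v)$, where $\sigma$ is surface measure on $\Sph^{n-1}$. We use two standard facts \cite{AH12}. By the Funk--Hecke theorem, $T$ acts on the spherical harmonics of degree $k$ as a scalar $\lambda_k$. Also, an $L^2$ function is smooth exactly when the $L^2$ norms of its harmonic components decay faster than every power of $k$.

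Apply $T$ to the harmonic $\operatorname{Re}z^k$ and evaluate at $(0,1)$. Averaging over the argument of $z$ gives
\[
 \lambda_k=\int_{\operatorname{Re}z\ge0}\operatorname{Re}z^k\dd\sigma
 =\frac{\sin(k\pi/2)}{k\pi}\int_{\Sph^{n-1}}|z|^k\dd\sigma\qquad(k\ge1).
\]
Since $|z|^k\ge1/2$ within distance $1/(2k)$ of $(0,1)$, we get $|\lambda_k|\ge c_nk^{-n}$ for odd $k$, with $c_n>0$. If $F=\sum_{k\text{ odd}}F_k$ is the harmonic expansion, then $g:=\sum_{k\text{ odd}}\lambda_k^{-1}F_k$ is therefore smooth, and $Tg=F$.

Let $K_\eps$ have radial function $\rho_\eps:=(1+n\eps g)^{1/n}$. In polar coordinates,
\[
 V_0=\tfrac1nT(\rho_\eps^n)=\tfrac1{2n}\sigma(\Sph^{n-1})+\eps F.
\]
Finally, $K_\eps$ is a sublevel set of the $2$-homogeneous function $|x|^2/\rho_\eps(x/|x|)^2$, whose Hessian tends to $2I$ uniformly on $\R^n\setminus\{0\}$. So $K_\eps$ is convex, smooth and positively curved for small $\eps$.
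\end{proof}

\section{Cut numbers at the Tukey median}\label{sec:median}

\subsection{One model for all cut numbers}

By Section~\ref{sec:volume}, we need odd functions with balanced minimizers and a given number of critical pairs. As in \cite[Section~5]{PTW} and \cite[Proposition~3.2]{JZ}, the extrema will lie on a great circle. We treat the complementary sphere by the usual device for perturbing a critical submanifold: we add a small height function with a cutoff.

\begin{proposition}\label{prop:model}
Let $m\ge3$ if $n=2$, and $m\ge4$ if $n\ge3$. There is an odd $F\in C^\infty(\Sph^{n-1})$ with exactly $m$ antipodal pairs of critical points, whose global minimizers form a balanced set.
\end{proposition}

\begin{proof}
\textbf{The circle.} Given $\ell\ge3$, write $\ell=k+j$ with $k\ge3$ odd and $j\in\{0,1\}$. Define
\[
 \varphi(\theta):=\cos\bigl(k\tau(\theta)+1\bigr),\qquad
 \tau(\theta):=\theta-\tfrac j2\sin2\theta.
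\]
The map $\tau$ is strictly increasing and $\tau(\theta+\pi)=\tau(\theta)+\pi$. Hence $\varphi(\theta+\pi)=-\varphi(\theta)$, and $\tau$ is a homeomorphism of the circle taking semicircles to semicircles. It takes the minimizers of $\varphi$ onto the vertices of a regular $k$-gon, so they are balanced. The derivative
\[
 \varphi'(\theta)=-k(1-j\cos2\theta)\sin\bigl(k\tau(\theta)+1\bigr)
\]
vanishes at the $2k$ points where $\varphi=\pm1$. Its only other zeros are $\theta=0,\pi$ when $j=1$, and there $\varphi=\pm\cos1$. Thus $\varphi$ has exactly $\ell$ critical pairs, and no critical value is zero. For $n=2$, take $\ell=m$ and $F=\varphi$.

\medskip
\noindent\textbf{Higher dimensions.} For $n\ge3$, take $\ell=m-1$ and put
\[
 G(se^{i\theta}):=e^{1-1/s}\varphi(\theta)\quad(s>0),\qquad G(0):=0.
\]
This function is smooth and odd on $\C$. Its only critical point is $0$, because $\varphi$ and $\varphi'$ have no common zero. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. For $0<\delta<1$, set
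\[
 F(y,z):=G(z)+\delta\,\chi(|z|)\,\frac{y_1}{|y|},\qquad(y,z)\in\Sph^{n-1}.
\]
The last term is zero near the circle $\{y=0\}$, so $F$ is smooth and odd.

Off this circle, use the coordinates $\eta=y/|y|\in\Sph^{n-3}$ and $z$, where $|z|<1$. Then
\[
 \nabla_zF=\nabla G(z)+\delta\eta_1\nabla_z\chi(|z|).
\]
The second term is supported in a compact annulus on which $\nabla G\ne0$. For small $\delta$, it follows that $\nabla_zF=0$ exactly when $z=0$. There $F=\delta\eta_1$, which gives the single critical pair $\eta=\pm e_1$; for $n=3$ these are the two points of $\Sph^0$.

Near the circle, $F=G\bigl(\sqrt{1-|y|^2}\,e^{i\theta}\bigr)$ is even in $y$. So the critical points of $F$ on the circle are those of $\varphi$. There are $\ell+1=m$ pairs in all.

The least critical value is $-1$, so the minimizers of $F$ are those of $\varphi$. They are balanced, since every closed hemisphere contains a closed half of the circle.
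\end{proof}

\subsection{The lower bound and the spectrum}

The lower bound is \cite[Corollary~1.9 and Theorem~1.10]{PTW}. We recover it by the standard mountain-pass deformation.

\begin{lemma}\label{lem:lower}
Every convex body satisfies $\nu(K)\ge3$, and $\nu(K)\ge4$ if $n\ge3$.
\end{lemma}

\begin{proof}
Assume $\nu(K)<\infty$, and let $f:=V_{p_K}$ have minimum $a$ and maximum $b$. The minimizers give three critical pairs by Lemma~\ref{lem:median}. For $n\ge3$ it suffices to find a critical value in $(a,b)$. Suppose that there is none.

Join two minimizers by a path that avoids the finitely many maximizers. Surround all minimizers by disjoint open caps. Choose $0<\eps<(b-a)/2$ so that the path lies in $\{f\le b-\eps\}$ and the caps cover $\{f\le a+\eps\}$. On the compact set $\{a+\eps\le f\le b-\eps\}$, approximating $-2\nabla f/|\nabla f|^2$ gives a smooth vector field $X$ with $\ip{\nabla f}{X}\le-1$. Using a cutoff, we may take $X$ to be defined on the whole sphere and zero at the minimizers. Its flow fixes the ends of the path and, in time $b-a$, carries the path into $\{f\le a+\eps\}$. This is impossible, as the ends lie in different caps.
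\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:spectrum}]
Let $m$ and $F$ be as in Proposition~\ref{prop:model}, and let $K_\eps$ be given by Proposition~\ref{prop:realize}. Its Tukey median is $0$ by Lemma~\ref{lem:median}, and $\nu(K_\eps)=m$ by Proposition~\ref{prop:gradient}. This holds for all small $\eps>0$. Lemma~\ref{lem:lower} excludes all other finite values.
\end{proof}

\section{Five cuts at a generic point}\label{sec:five}

Let $K$ be an arbitrary convex body. Since $V_p$ need not be $C^2$, we ask for second derivatives only at the critical points.

\subsection{Nondegeneracy at almost every point}

\begin{definition}
A critical point of a $C^1$ function $f$ is \emph{nondegenerate} if, in a smooth chart centered at it,
\[
 \nabla f(x)=Lx+o(|x|)
\]
with $L$ invertible. The matrix $L$ is a second derivative, so it is symmetric. The number of its negative eigenvalues is the \emph{index}.
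\end{definition}

We use Sard's lemma in the following form, an immediate consequence of Rademacher's theorem and the area formula \cite[\S\S3.1.2, 3.3.2]{EG92}. \emph{If $\Phi$ is a locally Lipschitz map from a smooth $n$-manifold to $\R^n$, then for almost every $p\in\R^n$ it is differentiable, with invertible differential, at each point of $\Phi^{-1}(p)$.}

\begin{lemma}\label{lem:generic}
For almost every $p\in\inte K$, all critical points of $V_p$ are nondegenerate.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:gradient}, Sard's lemma applies to $\Gamma:\Omega\to\R^n$. Let $p\in\inte K$ satisfy its conclusion, and let $u_0$ be a critical point of $V_p$. By \eqref{eq:gradient}, the tangent field
\[
 Y(u):=\Gamma(u,\ip pu)-p
\]
vanishes at $u_0$. Since $u\mapsto(u,\ip pu)$ is an immersion, $Y$ has an injective differential at $u_0$.

In a chart centered at $u_0$, formula \eqref{eq:gradient} expresses the gradient of $V_p$ as a continuous matrix times $Y$. This gradient therefore has the form $Lx+o(|x|)$. Its length is comparable to $|Y|$, and hence to $|x|$, so $L$ is invertible.
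\end{proof}

\subsection{Counting saddles}

Let $N_i$ be the number of critical points of index $i$ of a smooth function on $\Sph^d$ whose critical points are all nondegenerate. The Morse inequalities \cite[\S5]{Mil63} give
\begin{equation}\label{eq:morse}
 N_1\ge N_0-1,\qquad\text{and}\qquad N_0-N_1+N_2=2\quad\text{if }d=2.
\end{equation}

\begin{lemma}\label{lem:morse}
The relations \eqref{eq:morse} also hold for every $f\in C^1(\Sph^d)$ whose critical points are all nondegenerate.
\end{lemma}

\begin{proof}
We smooth $f$ without changing its critical points or their indices. These points are isolated, so there are finitely many. In a chart at one of them,
\[
 f(x)=f(0)+\tfrac12\ip{Lx}{x}+E(x),\qquad \nabla E=o(|x|),\quad E=o(|x|^2).
\]
Let $\zeta$ be smooth, supported in the unit ball and equal to $1$ near $0$. Subtract $\zeta(x/r)E(x)$ from $f$. For $0<|x|\le r$, the new gradient differs from $Lx$ by at most $C(|\nabla E(x)|+|E(x)|/|x|)$, with $C$ independent of $r$. For small $r$ this is less than $|Lx|$, so no critical point is created.

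Doing this at each critical point gives a function $f_1$ that equals the quadratic Taylor polynomial of $f$ near each of them. Let $\psi$ be a smooth cutoff, equal to $1$ near these points and supported where $f_1$ is smooth. If $h$ is smooth and sufficiently $C^1$-close to $f_1$, then $\psi f_1+(1-\psi)h$ is smooth and has the same critical points and indices as $f$.
\end{proof}

\subsection{Proof of the five-cut theorem}

\begin{proof}[Proof of Theorem~\ref{main:general}]
Around the strict local minimizers $u_1,\ldots,u_k$, choose disjoint closed caps $C_i$ with $V_q(u_i)<\min_{\partial C_i}V_q$. These inequalities persist when $q$ is replaced by a nearby point $p$, so $V_p$ has a local minimum inside each cap. For almost every such $p$, Lemmas~\ref{lem:generic} and~\ref{lem:morse} show that $V_p$ satisfies \eqref{eq:morse} with $d=n-1$ and $N_0\ge k$.

By \eqref{eq:odd}, the antipode of a critical point of index $i$ has index $n-1-i$. If $n\ge4$, the points of index $0$ or $1$ therefore belong to distinct antipodal pairs, and their number is
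\[
 N_0+N_1\ge2N_0-1\ge2k-1.
\]
If $n=3$, then $N_2=N_0$ and $N_1=2N_0-2$, so there are exactly $2N_0-1\ge2k-1$ pairs. By Proposition~\ref{prop:gradient}, distinct pairs give distinct barycentric hyperplanes at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:five}]
If $\nu(K)=\infty$, take $p=p_K$. Otherwise $V_{p_K}$ has three strict local minimizers by Lemma~\ref{lem:median}, and Theorem~\ref{main:general} applies with $q=p_K$ and $k=3$.
\end{proof}

Together with Lemma~\ref{lem:lower} for $n=2$, this recovers \cite[Corollary~3]{JZ}.

\begin{corollary}
Conjecture~\ref{conj} holds for $n=2,3,4$.
\end{corollary}

\begin{remark}
For $n\ge3$, a Tukey median with exactly four cuts is an exceptional point: almost every point near it has at least five.
\end{remark}

\begin{remark}
Gr\"unbaum's argument required $n+1$ depth-realizing hyperplanes at $p_K$. By Theorem~\ref{main:general}, when $n\ge3$ it is enough to have at least $n/2+1$ of them. Some bodies have only three, so Conjecture~\ref{conj} is not settled here for $n\ge5$.
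\end{remark}

\end{document}
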